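\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title[Distributions with algebraic generating functions]
{Probability distributions with algebraic moment generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sequence $s_0=1,s_1,s_2,\ldots$ is positive definite and has an
algebraic generating function if and only if there is a self-adjoint matrix $a$
over the real group ring of the free group $F_2$ such that $s_n$ is the constant
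term of the upper left entry of $a^n$. This is a full converse of the classical
theorem that Green functions on free groups are algebraic. It follows that every
compactly supported probability measure with algebraic Cauchy transform is the
limiting spectral measure, at a fixed vector, of a matrix polynomial in two
random permutation matrices, and is a corner of a matrix-valued semicircular
distribution. In particular this holds for all binomial and Raney distributions
with rational parameters.
\end{abstract}

\maketitle

\section{Introduction}

We study real sequences $\{s_n\}_{n=0}^\infty$, with $s_0=1$, which are
\textit{positive definite}, i.e. are moments of a probability measure on $\R$,
and whose generating function $\sum s_nz^n$ is \textit{algebraic}. There is a
general source of such sequences. Let $F_2$ be the free group on two generators,
put $g^*=g^{-1}$ for $g\in F_2$, and let $\tau$ denote the coefficient of the
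identity in the group ring. For a matrix $a=a^*\in M_N(\R[F_2])$ the sequence
\begin{equation}\label{main}
s_n=\tau\big((a^n)_{11}\big),\qquad n=0,1,2,\ldots,
\end{equation}
is positive definite, and its generating function is known to be algebraic.
For example, $\binom{2n}{n}=\tau\big((2+u+u^{-1})^n\big)$, where $u$ is a
generator. Our aim is to show that there are no other examples:
\textit{every positive definite sequence with $s_0=1$ and algebraic generating
function is of the form}~(\ref{main}). Nothing is assumed about the algebraic
curve, the number of intervals in the support, or the zeros and singularities of
the density.

Positive definiteness of algebraic sequences has usually been established one
family at a time. M{\l}otkowski and Penson \cite{mp} found all $(p,r)$ for which
the binomial and Raney sequences
\begin{equation}\label{binom}
\binom{np+r}{n},\qquad \binom{np+r}{n}\frac{r}{np+r}
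\end{equation}
are positive definite, see also \cite{ml,lp}. Their generating functions are
algebraic when $p,r$ are rational. Two subfamilies of the binomial distributions
were identified in \cite{mp} as free convolution powers of the Bernoulli
distribution, and random matrix models for certain Raney distributions are
discussed in \cite{pz,fl,mnpz}. Examples of another kind come from pattern
avoiding permutations \cite{begm}. Our result says that in the algebraic case
positivity can always be explained by a finite model in free probability.

Algebraicity of Green functions on free groups goes back to Aomoto \cite{aomoto}
and Woess \cite{woess}. For matrices see \cite{haiman,sauer,bg}, for polynomials
in free random variables \cite{ss,anderson}, and for periodic Jacobi matrices on
trees \cite{abs}. We know of no earlier converse. The closest results are the
representation theorems of Chomsky and Sch\"utzenberger \cite{cs} and of
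Furstenberg \cite{furstenberg}, which express algebraic series through rational
ones but do not produce self-adjoint operators.

The plan is the following. Section~2 collects elementary facts. In Section~3 we
use the multiplicative free convolution to construct a few model measures; the
main ones are deformations of the binomial distributions of \cite{mp}. With their
help we match, in Section~4, any algebraic singularity of a density to any finite
order. After subtracting these local models, one is left essentially with a
strictly positive density, which has to be represented exactly. For this purpose
we introduce in Section~5 a normed algebra of functions on the unit disc, and
prove in Section~6 that every algebraic function with bounded derivative is a
limit of polynomials in this norm. The main result, Theorem~\ref{thmain}, is
proved in Section~7. In the last section we derive random matrix models and
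continued fraction expansions.

\section{Generating functions and realizable measures}

All groups $\Gamma$ in this paper are finitely generated and virtually free.
This class is closed under free products. The functional $\tau$ extends to a
faithful trace on the von Neumann algebra of $\Gamma$, and the factors of a free
product are free with respect to $\tau$, see \cite{vdn}.

We call a finite measure $\mu$ on $\R$ \textit{realizable} if for some $\Gamma$
there are a matrix $a=a^*\in M_N(\C[\Gamma])$ and a column $\xi\in\C[\Gamma]^N$
such that
\[
\int x^n\,d\mu(x)=\tau(\xi^*a^n\xi),\qquad n=0,1,2,\ldots,
\]
i.e. $\mu$ is the spectral measure of $a$ at $\xi\in\ell^2(\Gamma)^N$.
A compactly supported signed measure $\mu$ is called \textit{algebraic} if its
Cauchy transform $G_\mu(z):=\int(z-x)^{-1}d\mu(x)$, or equivalently the
generating function of its moments, is algebraic over $\C(z)$.

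We will use the algebraicity theorem in the following form
\cite{haiman,sauer,bg}: for every square matrix $a$ over $\C[F_2]$, all the series
$\sum_n\tau\big((a^n)_{ij}\big)z^n$ are algebraic.

\begin{proposition}\label{propreduce}
A probability measure is realizable if and only if its moments are of the
form~(\ref{main}). In particular, realizable measures are algebraic.
\end{proposition}

\begin{proof}
Let $\Gamma,a,\xi$ realize the measure. As $\Gamma$ is residually finite, it has
a free subgroup $F$ of finite index such that the group elements occurring in
$\xi$ lie in distinct cosets $gF$. Complete them to a set of coset
representatives. This gives a basis of the right $\C[F]$-module $\C[\Gamma]^N$,
in which $a$ is a self-adjoint matrix over $\C[F]$ and $\xi$ is a unit vector
with scalar coordinates. After a scalar unitary change of basis, $\xi$ is the
first basis vector. It remains to embed $F$ in $F_2$ and to replace complex
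coefficients by real $2\times2$ matrices. The converse is obvious.
\end{proof}

Denote by $\lambda_0$ the arcsine law $dx/(\pi\sqrt{4-x^2})$ on $[-2,2]$.

\begin{lemma}\label{lemcone}
Point masses, $\lambda_0$ and $(4-x^2)\lambda_0$ are realizable. The class of
realizable measures is closed under sums, under multiplication by $|Q|^2$ with
$Q\in\C[x]$, and under taking images by real polynomials.
\end{lemma}

\begin{proof}
Take a scalar $a$, or $a=u+u^*$ with $\xi=1$ and $\xi=u-u^*$. For sums take direct
sums over the free product of the two groups. For the other operations replace
$\xi$ by $Q(a)\xi$, or $a$ by a polynomial in $a$.
\end{proof}

Let us recall what algebraic measures look like. By the Stieltjes inversion
formula, outside a finite set such a measure has a real analytic density
$\rho(x)=-\frac1\pi\Im G_\mu(x+i0)$. On each complementary interval $\rho$ is an
algebraic function, so it either vanishes identically or has finitely many zeros.
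At every real point $x_0$ the Puiseux series of $G_\mu$ in the upper half-plane
gives a convergent expansion
\begin{equation}\label{germ}
\rho(x_0+x)=\sum_{k=0}^\infty c_kx^k+
\sum_{\alpha}\left(c_\alpha^+x_+^\alpha+c_\alpha^-x_-^\alpha\right),
\end{equation}
where $\alpha>-1$ runs over $\frac1p\Z\setminus\Z$ for some integer $p\ge2$.
Here $x_\pm^\alpha$ equals $|x|^\alpha$ if $\pm x>0$, and $0$ otherwise.
It is important that the integer powers have the same coefficients on both sides.

If $\mu=(x-c)\mu'$ then $G_\mu(z)=(z-c)G_{\mu'}(z)-\mu'(\R)$. Hence algebraicity
is preserved when an atomless measure is multiplied by a rational function,
provided the result is finite. It is also preserved by taking the image under a
real rational function $R$ with no poles on the support, as one sees by expanding
$1/(z-R(x))$ into partial fractions in $x$.

\section{Multiplicative free convolution}

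Here we construct realizable measures with prescribed first two terms of
(\ref{germ}). For $a=a^*\in\C[\Gamma]$ put
\[
t_a(x):=x\,\tau\big((x+a)^{-1}\big)=1-\tau(a)/x+\ldots
\]
If $\tau(a)\ne0$ then $t_a$ has an inverse function $x_a(t)$, defined near $t=1$,
with $x_a(1)=\infty$. The next lemma is the multiplicativity of Voiculescu's
$S$-transform \cite{vdn} together with a case of Biane's subordination theorem
\cite{biane}. We recall a short proof, in the manner of Haagerup \cite{haagerup}.

\begin{lemma}\label{lemsub}
Let $W=W^*\in\C[\Gamma_1]$, $\tau(W)\ne0$, and $0\ne y\in\C[\Gamma_2]$. Put
$b=y^*y$ and $X=yWy^*\in\C[\Gamma_1*\Gamma_2]$. Then for $t$ close to $1$
\begin{equation}\label{strans}
x_X(t)=\frac{1-t}{t}\,x_b(t)\,x_W(t).
\end{equation}
Moreover, if $x=x_X(t)$, $\omega=x_W(t)$ and $D\in\C[\Gamma_1]$ then
\begin{equation}\label{subord}
\tau\big(Dy^*(x+X)^{-1}y\big)=\tau\big(D(\omega+W)^{-1}\big).
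\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=x_b(t)$ and define $x$ as the right hand side of (\ref{strans}).
The elements $A=\omega(\omega+W)^{-1}-t$ and $A'=\beta(\beta+b)^{-1}-t$ have trace
zero and norm $O(|1-t|)$. From $W(t+A)=\omega(1-t-A)$ and
$(t+A')b=\beta(1-t-A')$ we get
\[
(t+A')(x+bW)(t+A)=x\Big(t+\frac{A'A}{1-t}\Big).
\]
Therefore
\[
y^*(x+X)^{-1}y=(x+bW)^{-1}b
=\frac{\beta}{xt}\,(t+A)\sum_{k=0}^\infty
\Big(\frac{-A'A}{t(1-t)}\Big)^k(1-t-A').
\]
Multiply by $D$ and apply $\tau$. By freeness only the term
$\frac{\beta(1-t)}{xt}\tau\big(D(t+A)\big)$ survives, which is (\ref{subord}).
For $D=W$ this formula reads $1-t_X(x)=1-t$, which is (\ref{strans}).
\end{proof}

Fix an integer $p\ge2$ and a rational $\theta\in(0,1)$, and put $q=1-\theta$.
In the group ring of a free product of finite cyclic groups we can find free
projections $e_1,\ldots,e_p$ of trace $\theta$. Define
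\[
a_k:=e_k\cdots e_2e_1e_2\cdots e_k,\qquad y_j:=e_pe_{p-1}\cdots e_{p-j+1}.
\]
Let $\mathcal B_p(z)=1+z\mathcal B_p(z)^p$ be the generating function of the Fuss
numbers.

\begin{proposition}\label{propproj}
Put $\kappa=q^{-1}\theta^{1-p}$ and $B=\mathcal B_p\big(-1/(\kappa x)\big)$.
Then for $1\le j\le p-1$
\begin{equation}\label{proj}
t_{a_p}(x)=\frac{q}{1-\theta B},\qquad
\tau\big(y_j^*(x+a_p)^{-1}y_j\big)=\frac{q\,\theta^jB^j}{x(1-\theta B)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $x_{e_i}(t)=(t-q)/(1-t)$, formula (\ref{strans}) gives
\begin{equation}\label{xak}
x_{a_k}(t)=\frac{t}{1-t}\Big(1-\frac qt\Big)^k.
\end{equation}
Under the substitution $1-q/t=\theta B$ the equation $x=x_{a_p}(t)$ becomes
$B^p=\kappa x(1-B)$, which proves the first formula. As $a_p=y_ja_{p-j}y_j^*$, the
left hand side of the second one equals $t/x_{a_{p-j}}(t)=t(\theta B)^j/x$, by
(\ref{subord}).
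\end{proof}

\textbf{Example.} The generating function of $\binom{np+r}{n}$ is
$\mathcal B_p^{1+r}/\big(p-(p-1)\mathcal B_p\big)$. Hence for $\theta=(p-1)/p$
\[
\binom{np+j-1}{n}=\theta^{-j}\kappa^n\,\tau\big(y_j^*a_p^ny_j\big),
\qquad\kappa=\frac{p^p}{(p-1)^{p-1}}.
\]
The first formula in (\ref{proj}) is the case $j=0$, $y_0=1$, found in \cite{mp}.
For our purposes we need small $\theta$, which makes the second term of the
density negative.

\begin{lemma}\label{lemoneside}
Let $-1<\alpha<\alpha'$ be consecutive elements of $\frac1p\Z\setminus\Z$. There
is a realizable measure on $[0,\infty)$, with no atom at $0$, whose density near
$0$ is $x^\alpha-cx^{\alpha'}+\ldots$, where $c>0$ and all the exponents belong to
$\frac1p\Z$.
\end{lemma}

\begin{proof}
By (\ref{proj}), $B$ is analytic off $(-\infty,0]$. For $x>0$ it is the root of
$B^p=\kappa x(1-B)$ lying in $(0,1)$. So $B=\phi\,(1-B)^{1/p}$, where
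$\phi=(\kappa x)^{1/p}$, and Lagrange's formula gives, near $x=0$,
\[
B^j=\phi^j-\frac jp\,\phi^{j+1}+\frac{j(j+2-p)}{2p^2}\,\phi^{j+2}+\ldots
\]
Write $B^j/(1-\theta B)=\sum_{i\ge j}d_i\phi^i$. The spectral measure $\sigma$ of
$a_p$ at $y_j$ has no atom at $0$, and its density near $0$ is a positive multiple
of
\[
\sum_{i\ge j}d_i\sin(\pi i/p)\,(\kappa x)^{i/p-1}.
\]
We have $d_j=1$. For small $\theta$ we have $d_{j+1}<0$ and, if $j=p-1$, also
$d_{p+1}>0$. So in every case the first term is positive and the term with the
next noninteger exponent is negative. This settles the case $\alpha<0$.

For larger $\alpha$ we take $x^m\sigma$. It is realizable for even $m$ by
Lemma~\ref{lemcone}. For odd $m$ note that $a_p=y_py_p^*$, so $x\sigma$ is the
spectral measure of $y_p^*y_p$ at $y_p^*y_j$.
\end{proof}

A density (\ref{germ}) may also vanish to an odd integer order from one side.
This requires one more model.

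\begin{lemma}\label{lemodd}
There is a realizable measure, with no atom at $0$, whose density near $0$ is
$O(x^{2/3})$ for $x>0$ and $c|x|-c'|x|^{4/3}+O(|x|^{5/3})$ for $x<0$, where
$c,c'>0$.
\end{lemma}

\begin{proof}
Let $\Gamma_1=\Z\times\Z_3$, let $u$ generate the factor $\Z$, and let
$f_1,f_2,f_3$ be the minimal projections of $\C[\Z_3]$. Let $v$ generate
$\Gamma_2=\Z$. Put
\[
W=f_1(2+u+u^*)+f_2(u+u^*)+f_3,\qquad y=1+v,\qquad X=yWy^*.
\]
We will show that the spectral measure of $X$ at $\xi=yW^2$ has the required form.

Here $x_b(t)=4t^2/(1-t^2)$. Thus, putting $t=t_X(x)$ and $\omega=(x+x/t)/4$, we get
from Lemma~\ref{lemsub}
\begin{equation}\label{oddsub}
t=t_W(\omega),\qquad
S(x):=\tau\big(\xi^*(x+X)^{-1}\xi\big)=\tau\big(W^4(\omega+W)^{-1}\big)
\end{equation}
for large $|x|$. Since $x/t=1/\tau\big((x+X)^{-1}\big)$, the function $\omega$ maps
the upper half-plane into itself, and (\ref{oddsub}) holds in the whole of it.

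The operators $y$, $y^*$ and $W$ are injective, hence so is $X$, and $t\to0$ as
$x=i\varepsilon\to0$. The distribution of $W$ is supported on $[-2,4]$ and its
density is bounded from below there. So $0$ is the only zero of $t_W$ in the closed
half-plane, $\infty$ included, and we conclude that $\omega\to0$. With
$s=\sqrt\omega/6$ we have
\[
t=\frac13\left(\sqrt{\frac{\omega}{\omega+4}}+\frac{\omega}{i\sqrt{4-\omega^2}}
+\frac{\omega}{\omega+1}\right)=s+(12-6i)s^2-\frac92s^3+\ldots,
\]
\[
x=\frac{4\omega t}{1+t}=144s^3\big(1+\beta_1s+\beta_2s^2+\ldots\big),\qquad
\beta_1=11-6i,\quad\beta_2=-\frac{55}2+12i.
\]
Put $\phi=(x/144)^{1/3}$, with the principal root. As $0<\arg s<\pi/2$, we must
have $s\sim\phi$, and Lagrange's formula yields
\[
\frac{\omega}{36}=s^2=\phi^2-\frac23\beta_1\phi^3
+\Big(\frac79\beta_1^2-\frac23\beta_2\Big)\phi^4+\ldots
\]
Finally, $S=\tau(W^3)-\tau(W^2)\omega+\tau(W)\omega^2+O(\omega^3)$, and the density
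at the point $-x$ equals $-\frac1\pi\Im S(x+i0)$. This is $O(|x|^{2/3})$ on both
sides, and for $x>0$ it equals
\[
\frac{36\,\tau(W^2)}{\pi}\Big(4\phi^3-\frac{332}{3}\phi^4+O(\phi^5)\Big).\qedhere
\]
\end{proof}

\section{Prescribing singularities}

We will say that a series of the form (\ref{germ}), with $x_0=0$, is
\textit{positive} if its sum is positive for small $x>0$, and for small $x<0$ it
is either positive or identically zero. In the latter case the series is called
\textit{one-sided}; then all $c_k$ vanish.

\begin{proposition}\label{proplocal}
Let $\rho$ be a positive series and $L,\delta>0$. There is a realizable measure,
with no atom at $0$, whose density near $0$ is $\rho(x)+O(|x|^L)$ and whose support
is contained in $[-\delta,\delta]$, or in $[0,\delta]$ if $\rho$ is one-sided.
\end{proposition}

\begin{proof}
Suppose that all the exponents in $\rho$ exceed $k-1$, where $k\ge0$ is an integer.
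We will subtract finitely many realizable measures so as to obtain a positive
series in which all the exponents exceed $k$. The statement then follows by
induction. Each model measure used below is first dilated to make its support small
enough; this does not affect the signs of its coefficients.

\textit{Step 1: removing the term $c_kx^k$.} Assume that $c_k\ne0$, so that $\rho$
is not one-sided. Choose an odd $m\ge3$ such that $k$ is the only exponent of
$\rho$ in $[k-2/m,k+2/m]$.

Let $k$ be even. The image of $x^{2l}\sqrt{1-x^2}\,dx$ under $x\mapsto x^m$ is
realizable and has density proportional to
\[
|x|^\alpha-\tfrac12|x|^{\alpha+2/m}-\ldots,\qquad\alpha=(2l+1)/m-1.
\]
If $c_k>0$, we take $\alpha=k$ and subtract the multiple which cancels $c_kx^k$.
On each side, either the leading term has exponent less than $k$ and does not
change, or the new leading term is a positive multiple of $|x|^{k+2/m}$.
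If $c_k<0$, then on both sides the leading exponent is less than $k-2/m$. We take
$\alpha=k-2/m$ and cancel $c_kx^k$ by the second term of the model. The leading
terms do not change.

Let $k$ be odd. By reflection we may assume that $c_k<0$, so the leading exponent
on the right is less than $k-2/m$. Multiply the measure of Lemma~\ref{lemodd} by
the even power $x^{m(k+1)-2}$ and take the image under $x\mapsto x^m$. The resulting
density is $O(x^{k-1/(3m)})$ on the right, and on the left it is
\[
-cx^k-c'|x|^{k+1/(3m)}+\ldots,\qquad c,c'>0.
\]
We subtract the positive multiple which cancels $c_kx^k$. The leading term on the
right does not change. The one on the left either does not change or becomes a
positive multiple of $|x|^{k+1/(3m)}$.

\textit{Step 2: removing the exponents between $k-1$ and $k$.} Now $c_k=0$. Let $p$
be a common denominator of the exponents, and suppose that the leading term on the
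right is $c_\alpha^+x^\alpha$ with $\alpha<k$. By dilating and renormalizing the
measure of Lemma~\ref{lemoneside} we can make its constant $c$ as large as we wish.
If we subtract $c_\alpha^+$ times this measure, the leading term becomes a positive
multiple of $x^{\alpha'}$, and $c_k$ remains zero. After fewer than $p$ such
subtractions the leading exponent exceeds $k$. Unless $\rho$ is one-sided, we do the
same on the left.
\end{proof}

\section{Transfer functions}

In this part we adapt the calculus of unitary colligations and dilations
(see \cite{nf}) to group rings, where neither square roots nor inverses are
available.

A rectangular matrix over $\C[\Gamma]$ will be called \textit{admissible} if it is
a submatrix of a unitary matrix over $\C[\Gamma]$. Group elements and scalar
contractions are admissible, and so are adjoints and direct sums of admissible
matrices. The same holds for products: a product of submatrices of $V_1$ and $V_2$
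is a submatrix of $(V_1\oplus1)P(V_2\oplus1)$ for a suitable permutation matrix $P$.
In view of
\begin{equation}\label{convex}
rM_1+(1-r)M_2=\begin{pmatrix}\sqrt r&\sqrt{1-r}\end{pmatrix}(M_1\oplus M_2)
\begin{pmatrix}\sqrt r\\\sqrt{1-r}\end{pmatrix},
\end{equation}
it also holds for convex combinations. In particular a projection $e$, being the
mean of the unitaries $1$ and $2e-1$, is admissible.

Let $\cT=\cT(\Gamma)$ be the set of \textit{transfer functions}
\begin{equation}\label{transfer}
\Theta(w)=D+wC(1-wA)^{-1}B,\qquad
\begin{pmatrix}A&B\\C&D\end{pmatrix}\text{ admissible},
\end{equation}
where $w$ runs over the open unit disc $\D$. In other words, $\Theta(w)$ maps the
input $u$ to the output $y$ of the system
\[
x'=Ax+Bu,\qquad y=Cx+Du,\qquad x=wx'.
\]
This description shows that $\|\Theta(w)\|\le1$.

\begin{lemma}\label{lemtransfer}
1. The set $\cT$ contains admissible constants and the function $w$. It is closed
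under direct sums, products, convex combinations, passing to submatrices, and
substitutions $w\mapsto cw$ with $|c|\le1$.

2. If $T\in\cT$ is a square matrix and $0<r<1$ then $(1-r)T(1-rwT)^{-1}\in\cT$.

3. If $\Theta\in\cT$ and $\Theta(0)=0$ then $\Theta/w\in\cT$.
\end{lemma}

\begin{proof}
The product $\Theta_1\Theta_2$ is the transfer function of
\[
\begin{pmatrix}A_1&0&B_1\\0&1&0\\C_1&0&D_1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&A_2&B_2\\0&C_2&D_2\end{pmatrix}.
\]
For convex combinations we use (\ref{convex}), and the rest of the first part is
clear. For the second part take a system with transfer function
\[
\begin{pmatrix}\sqrt r\\\sqrt{1-r}\end{pmatrix}T
\begin{pmatrix}\sqrt r&\sqrt{1-r}\end{pmatrix}
\]
and impose the relation $u_1=wy_1$ on its first input and first output, i.e.
include them in $x$ and $x'$. Then $y_2=(1-r)T(1-rwT)^{-1}u_2$.

For the third part embed the matrix (\ref{transfer}), with $D=0$, in a unitary $V$
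having $A$ as its upper left corner. Let $P$ be the coordinate projection
corresponding to this corner, and let $I,J$ be the coordinate isometries
corresponding to the input and to the output. Then $PI=0$, $PJ=0$ and $J^*VI=0$.
Put $S=VP$, $Q=1-VII^*V^*$ and $Q'=1-JJ^*$. The matrix
\[
\begin{pmatrix}Q'\\J^*\end{pmatrix}S\begin{pmatrix}Q&VI\end{pmatrix}
=\begin{pmatrix}Q'\\J^*\end{pmatrix}SV\begin{pmatrix}1-II^*&I\end{pmatrix}
(V^*\oplus1)
\]
is admissible, and its transfer function is $\sum_{n\ge0}w^nJ^*S(QQ'S)^nVI$. Since
$QQ'=1-VII^*V^*-JJ^*$, we have $SQQ'S=S^2$. So the $n$th coefficient is
$J^*S^{n+1}VI=CA^nB$, as required.
\end{proof}

Let $\cR$ be the set of functions $f(w)=c\,\tau(\Theta(w))$, where $c\ge0$, $\Gamma$
is arbitrary and $\Theta\in\cT(\Gamma)$ is of size $1\times1$. Define $\|f\|$ as the
infimum of such $c$. If $\Theta_1,\Theta_2$ live on different factors of a free
product then $\tau(\Theta_1\Theta_2)=\tau(\Theta_1)\tau(\Theta_2)$. Hence $\cR$ is a
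commutative normed algebra, with $\|1\|=\|w\|=1$, on which rotations of $w$ act
isometrically. Moreover,
\begin{equation}\label{shift}
\sup_{\D}|f|\le\|f\|,\qquad\text{and}\qquad
\|f/w\|\le2\|f\|\quad\text{if }f(0)=0.
\end{equation}
For the second inequality apply Lemma~\ref{lemtransfer} to $(\Theta-\Theta(0))/2$.
The role of this norm is explained by the next lemma.

\begin{lemma}\label{lemdilation}
If $f\in\cR$ and $\|f\|<\varepsilon$ then the image of the measure
\[
\big(\varepsilon+\Re\big(e^{i\vartheta}f(e^{i\vartheta})\big)\big)\frac{d\vartheta}{2\pi},
\qquad-\pi<\vartheta\le\pi,
\]
under the map $\vartheta\mapsto2\cos\vartheta$ is realizable.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon=1$ and $f=\tau(\Theta)=\sum f_nw^n$, with $\Theta$ as
in (\ref{transfer}). Put
\[
T=\begin{pmatrix}0&0&0\\B&A&0\\D&C&0\end{pmatrix},\qquad
\xi=\frac1{\sqrt2}\begin{pmatrix}1\\0\\1\end{pmatrix}.
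\]
Then $\tau(\xi^*T^n\xi)=f_{n-1}/2$ for $n\ge1$. The matrix $T$ is the upper left
corner of a unitary $V$. Let $U=V(1\oplus v1)$, with the same block structure, where
$v$ generates the last factor of $\Gamma*\Z$. The upper left corner of $U^n$ differs
from $T^n$ by terms of positive degree in $v$, and these have trace zero. Therefore
the measure in the statement is the spectral measure of $U^*$ at $\xi\oplus0$, and
its image is realized by $U+U^*$.
\end{proof}

Next we show that $\cR$, which is not claimed to be complete, contains the solutions
of algebraic equations with small coefficients. We use a weighted version of the
Chomsky--Sch\"utzenberger encoding of trees by words of brackets \cite{cs}.

\begin{lemma}\label{lemtree}
For every $d\ge1$ there is $\eta>0$ with the following property. If
$\varphi_0,\ldots,\varphi_d\in\cR$ have norms less than $\eta$, then the unique
formal power series $\gamma$ satisfying
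\begin{equation}\label{tree}
\gamma=w\varphi_0+\sum_{k=1}^dw^{k+1}\varphi_k\gamma^k
\end{equation}
belongs to $\cR$, and $\|\gamma\|\le1$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\frac12(d+1)^{-2}$ and $\eta=\varepsilon^{d+1}$. Write
$\varphi_k=\tau(\Phi_k)$ with $\Phi_k\in\eta\,\cT(\Gamma)$. Adjoin to $\Gamma$ new free
generators $g_{k,j}$, $1\le j\le k\le d$, and define
\[
T=\begin{pmatrix}
\sum_{k\ge1}\varepsilon^{-k}\Phi_k\,g_{k,1}&\Phi_0\\[1mm]
\varepsilon\sum_{j<k}g_{k,j}^{-1}g_{k,j+1}&\varepsilon\sum_{k\ge1}g_{k,k}^{-1}
\end{pmatrix}.
\]
This is a sum of at most $(d+1)^2$ elements of $\varepsilon\cT$, so $2T\in\cT$. By
Lemma~\ref{lemtransfer}, $wT(1-wT)^{-1}\in\cT$. It suffices to check that the trace
of the $(1,2)$ entry of this matrix satisfies (\ref{tree}).

This trace is the total weight of the \textit{trivial paths}. By this we mean paths
from the index $1$ to the index $2$, with a group element chosen from the
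appropriate entry of $wT$ at each step, such that the product is the identity. Call
the letters $g_{k,j}$ \textit{opening} and their inverses \textit{closing}. By the
normal form in free products, the letters of a trivial path can be paired without
crossings, each with its inverse, so that the product between two paired letters is
the identity. From the shape of $T$, a letter $g_{k,j}^{-1}$ with $j<k$ is followed
immediately by $g_{k,j+1}$, while $g_{k,k}^{-1}$ is followed by a closing letter or
ends the path.

We claim that in every pair the opening letter comes first. Otherwise take an
innermost pair of the form $g_{k,j}^{-1}\ldots g_{k,j}$. Reading from its left end we
meet consecutive pairs $g_{k,j+1}\ldots g_{k,j+1}^{-1}$, and so on, until we arrive
at $g_{k,k}^{-1}$. The next letter is a closing one. It lies inside our pair and its
partner comes later, a contradiction.

Consequently a trivial path is either a single step $\Phi_0$, contributing
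$w\varphi_0$, or has a unique decomposition
\[
h\,g_{k,1}P_1g_{k,1}^{-1}\;g_{k,2}P_2g_{k,2}^{-1}\cdots g_{k,k}P_kg_{k,k}^{-1},
\]
where $P_1,\ldots,P_k$ are arbitrary trivial paths and the element $h$, taken from
$\Phi_k$, is the identity. The $k+1$ steps outside $P_1,\ldots,P_k$ have total weight
$w^{k+1}\varphi_k$. This gives (\ref{tree}).
\end{proof}

\section{Applying the implicit function theorem}

Denote by $\cA$ the closure of $\C[w]$ in $\cR$. The goal of this section is to show
that $\cA$ contains all algebraic functions with bounded derivative in $\D$. First we
need one element of $\cR$ with a branch point of a given order $p\ge2$. Take $a=a_p$
from Section~3, with $\theta=q=1/2$, and put
\[
t(w):=t_a\big((1-w)/w\big)=(1-w)\,\tau\big((1-w(1-a))^{-1}\big).
\]
This function is analytic off $[1,\infty)$. By (\ref{proj}), near $w=1$ it is a power
series $q+c(1-w)^{1/p}+\ldots$ in $(1-w)^{1/p}$, with $c\ne0$. By (\ref{xak}) it
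satisfies
\begin{equation}\label{curve}
H(w,t):=w(t-q)^p-(1-w)(1-t)t^{p-1}=0.
\end{equation}
In particular $t(w)=q$ only for $w=1$.

\begin{lemma}\label{lemt}
We have $t\in\cR$. For $0<r<1$ the function $t^{(r)}(w):=t(rw)$ belongs to $\cA$, and
\[
\|t^{(r)}\|\le2,\qquad\big\|(1-w)(t-t^{(r)})\big\|\le2(1-r)/r.
\]
\end{lemma}

\begin{proof}
We have $a=Y^*Y$, where $Y=e_1\cdots e_p$ is an entry of a unitary matrix. Looking at
the column of this entry we see that $T:=1-a$ is admissible. If $(Y\ Z)$ is its row,
then
\[
\begin{pmatrix}1-YY^*&Y\\Y^*&0\end{pmatrix}
=\begin{pmatrix}Y&Z&0\\0&0&1\end{pmatrix}
\begin{pmatrix}0&1\\Z^*&0\\Y^*&0\end{pmatrix}
\]
is admissible too, with transfer function $\Theta(w)=wa(1-wT)^{-1}$. Since
$t=1-\tau(\Theta)$, we get $t\in\cR$ and $\|t^{(r)}\|\le2$. The remainders
$(rw)^{n+1}aT^n(1-rwT)^{-1}$, $n\ge1$, of the Taylor series of $\Theta(rw)$ lie in
$r^{n+1}(1-r)^{-1}\cT$, so $t^{(r)}\in\cA$. The last estimate follows from the
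identity
\[
(1-w)\big(\Theta(w)-\Theta(rw)\big)=\frac{1-r}{r}\big(1-\Theta(w)\big)\Theta(rw).
\qedhere
\]
\end{proof}

Fix distinct points $\zeta_1,\ldots,\zeta_m$ of the unit circle and put
\[
t_j(w):=t(w/\zeta_j),\qquad\Delta(w):=\prod_{j}(1-w/\zeta_j),\qquad
\cC_0:=\C[w,t_1,\ldots,t_m].
\]
Let $\cC$ be the closure of $\cC_0$ in $\cR$, and let $\widehat\cC$ be its completion.
For $v\in\overline\D$ define the \textit{local parameter} $\pi_v\in\cC_0$ as $t_j-q$
if $v=\zeta_j$, and as $w-v$ otherwise. The only zero of $\pi_v$ in $\overline\D$ is
$v$, and near $v$ every element of $\cC_0$ is a convergent power series in $\pi_v$.

\begin{lemma}\label{lemalgebra}
1. We have $\Delta\cdot\cC\subseteq\cA$.

2. The characters of $\widehat\cC$ are the evaluations at the points of
$\overline\D$.

3. If $f_1,\ldots,f_n$ are quotients of elements of $\cC_0$ and are bounded in $\D$,
then there is $s\in\cC_0$, without zeros in $\overline\D$, such that all $sf_i$ belong
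to $\cC_0$.
\end{lemma}

\begin{proof}
1. By Lemma~\ref{lemt} and telescoping, for every polynomial $P$ the functions
$\Delta P(w,t_1^{(r)},\ldots,t_m^{(r)})\in\cA$ converge in norm to
$\Delta P(w,t_1,\ldots,t_m)$ as $r\to1$.

2. Evaluations are characters by (\ref{shift}). If $\chi$ is a character then
$v:=\chi(w)\in\overline\D$, and on $\cA$ it is the evaluation at $v$. Since
$(1-w/\zeta_j)t_j\in\cA$, we get $\chi(t_j)=t_j(v)$ if $v\ne\zeta_j$. If $v=\zeta_j$
then (\ref{curve}) forces $\chi(t_j)=q=t_j(v)$.

3. The polynomials $H$ and $\partial_wH$ have no common zero. Differentiating
(\ref{curve}), we see that also $\partial_tH(w,t(w))\ne0$ for
$w\in\overline\D\setminus\{1\}$. Let $\mathfrak m_v\subset\cC_0$ be the maximal ideal of
$v\in\overline\D$. The relations $H(w/\zeta_j,t_j)=0$ now show that
$\mathfrak m_v/\mathfrak m_v^2$ is spanned by $\pi_v$. Hence the localization of the
Noetherian domain $\cC_0$ at $\mathfrak m_v$ is a discrete valuation ring with
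uniformizer $\pi_v$, and so it contains all $f_i$. This means that the ideal
$\{s\in\cC_0:sf_i\in\cC_0\text{ for all }i\}$ has no common zero in $\overline\D$. By the
second part it is dense in $\widehat\cC$, so it contains some $s$ with $\|1-s\|<1$.
\end{proof}

We will apply the implicit function theorem of Arens and Calder\'on
(\cite{ac}, see also \cite[Section~III.6]{gamelin}). Let $P$ be a polynomial with
coefficients in a commutative unital Banach algebra. Let $g$ be a continuous function
on the space of characters such that, pointwise, $P(g)=0$ and $P'(g)\ne0$. The theorem
says that $g$ is then the Gelfand transform of an element $\widehat g$ of the algebra
satisfying $P(\widehat g)=0$.

\begin{theorem}\label{thdisc}
If $F$ is algebraic, analytic in $\D$, and $F'$ is bounded in $\D$, then $F\in\cA$.
\end{theorem}

\begin{proof}
Let $\zeta_1,\ldots,\zeta_m$ be the singular points of $F$ on the unit circle, and let
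$p\ge2$ be a common multiple of their ramification indices. Subtracting a polynomial
we may assume that all $F(\zeta_j)$ vanish. Then $F=\Delta h$, where $h$ is algebraic
and bounded. Near each $v\in\overline\D$ the function $h$ is a convergent power series
in $\pi_v$. By Lemma~\ref{lemalgebra} it is enough to prove that $h\in\cC$.

First we pass to an equation with a simple root, by the substitution familiar from
Hensel's lemma. Let $P_0\in\C[w][X]$ be the minimal polynomial of $h$. Let $m_v$ be the
order of $P_0'(h)$ at $v$ with respect to $\pi_v$, and put $E=\prod_v\pi_v^{m_v}$, which
is a finite product. By the Chinese remainder theorem there is $h_0\in\cC_0$ such that
$g:=(h-h_0)/E$ is continuous on $\overline\D$. The polynomial
\[
P_1(X):=E^{-2}P_0(h_0+EX)
\]
satisfies $P_1(g)=0$, and $P_1'(g)=P_0'(h)/E$ has no zeros in $\overline\D$. Its
coefficients are bounded in $\D$. Indeed, this is clear in degrees $k\ge2$, in degree
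one it follows from $P_0'(h_0)=P_0'(h)+O(E)$, and in degree zero from $P_1(g)=0$.
Multiplying by the function $s$ of Lemma~\ref{lemalgebra}, we obtain $P\in\cC_0[X]$
with $P(g)=0$ and $P'(g)\ne0$ on $\overline\D$.

Let $\widehat g\in\widehat\cC$ be given by the Arens--Calder\'on theorem. Then
$P'(\widehat g)$ is invertible. Choose $g_n,c_n\in\cC_0$ converging to $\widehat g$ and
to $P'(\widehat g)^{-1}$. Their Taylor coefficients at $0$ converge to those of $g$ and
$1/P'(g)$. So, after adding cubic polynomials which tend to zero, we may assume that
$g_n=g+O(w^4)$ and $c_n=1/P'(g)+O(w^4)$.

For $\delta>0$ define a power series $\gamma$ by $g=g_n+\delta w^3\gamma$. The equation
$c_nP(g)=0$ takes the form (\ref{tree}), with $d=\deg P$ and
\[
\varphi_0=-\frac{c_nP(g_n)}{\delta w^4},\qquad
\varphi_1=\frac{1-c_nP'(g_n)}{w^2},\qquad
\varphi_k=-\delta^{k-1}w^{2k-4}\,\frac{c_nP^{(k)}(g_n)}{k!}
\]
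for $k\ge2$. If $\delta$ is small then $\|\varphi_k\|<\eta$ for all $k\ge2$ and all $n$.
For fixed $\delta$ the norms of $\varphi_0$ and $\varphi_1$ tend to zero as
$n\to\infty$, by (\ref{shift}). Lemma~\ref{lemtree} shows that $g\in\cR$ and
$\|g-g_n\|\le\delta$ for large $n$. Thus $g\in\cC$, and $h=h_0+Eg\in\cC$.
\end{proof}

\begin{corollary}\label{corinterval}
Let $f$ be a real Lipschitz function on $[-2,2]$ such that $f\lambda_0$ is algebraic.
For every $\varepsilon>0$ there is a real polynomial $Q$ such that both measures
$\big(\varepsilon\pm(f-Q)\big)\lambda_0$ are realizable.
\end{corollary}

\begin{proof}
The function
\[
F(w):=(w^{-1}-w)\,G_{f\lambda_0}(w+w^{-1})
=\frac1\pi\int_0^\pi\frac{(1-w^2)f(2\cos\vartheta)}{1-2w\cos\vartheta+w^2}\,d\vartheta
\]
is algebraic, belongs to the Hardy space $H^2$, and satisfies
$\Re F(e^{i\vartheta})=f(2\cos\vartheta)$. Expand it at a boundary point in powers of
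$\vartheta-\vartheta_0$. Negative integer exponents are excluded since $F\in H^2$. A
nonzero term with a noninteger exponent cannot be purely imaginary on both sides of
$\vartheta_0$, so the Lipschitz condition excludes noninteger exponents less than $1$.
Hence $F'$ is bounded, and by Theorem~\ref{thdisc} there is a polynomial $F_1$ with
$F_1(0)=F(0)$ and $\|F-F_1\|<\varepsilon/2$. Now apply Lemma~\ref{lemdilation} to
$\pm(F-F_1)/w$, and define $Q$ by
$2Q(2\cos\vartheta)=\Re\big(F_1(e^{i\vartheta})+F_1(e^{-i\vartheta})\big)$.
\end{proof}

\section{The characterization of algebraic positive definite sequences}

We begin with strictly positive densities on a union
$K=\bigcup_{j=0}^l[\alpha_j,\beta_j]$ of disjoint intervals. As is customary in the
spectral theory of finite gap sets (see e.g. \cite{yuditskii}), we map $K$ onto one
interval by a rational function. Define $R$ by
\[
\frac{R(z)-2}{R(z)+2}=\prod_{j=0}^l\frac{z-\beta_j}{z-\alpha_j}.
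\]
The right hand side maps the upper half-plane into itself, hence so does $R$, and
\[
R(z)=c_0z+d_0-\sum_{j=1}^lc_jr_j(z),\qquad r_j(z):=\frac1{z-d_j},
\]
with all $c_j>0$, all $d_j$ real, and $d_1,\ldots,d_l\notin K$. We have
$R^{-1}([-2,2])=K$, and $R$ maps each component of $K$ diffeomorphically onto $[-2,2]$.
Put $r_0:=1$, $\mathcal L:=\C[x,r_1,\ldots,r_l]$, and let $\lambda$ be the measure
$dx/\big(\pi\sqrt{4-R(x)^2}\big)$ on $K$.

\begin{lemma}\label{lempull}
If $f\lambda_0$ is realizable and $Q\in\mathcal L$ then $|Q|^2(f\circ R)\,\lambda$ is
realizable.
\end{lemma}

\begin{proof}
Let $a,\xi$ realize $f\lambda_0$. Put $b_j=\sqrt{c_j/c_0}$ and
\[
X=\begin{pmatrix}(a-d_0)/c_0&b_1&\cdots&b_l\\b_1&d_1&&\\\vdots&&\ddots&\\b_l&&&d_l
\end{pmatrix},
\]
where scalars stand for multiples of the identity. The upper left block of
$(z-X)^{-1}$ is $c_0(R(z)-a)^{-1}$. So the spectral measure of $X$ at $\xi\oplus0$ is
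$c_0(f\circ R)\lambda$. For $j\ge1$ the matrix $X-d_j$ is invertible over the group
ring: after eliminating the nonzero scalar blocks $d_i-d_j$ we are left with a matrix
$\left(\begin{smallmatrix}*&b_j\\b_j&0\end{smallmatrix}\right)$. Hence we may replace
$\xi\oplus0$ by $Q(X)(\xi\oplus0)$.
\end{proof}

\begin{proposition}\label{propstrict}
If $f$ is a strictly positive Lipschitz function on $K$ and $f\lambda$ is algebraic,
then $f\lambda$ is realizable.
\end{proposition}

\begin{proof}
For $0\le j\le l$ and $y\in[-2,2]$ put
\[
f_j(y):=c_j\sum_{R(x')=y}\frac{r_j(x')f(x')}{R'(x')}.
\]
These functions are Lipschitz. The measure $f_j\lambda_0$ is the image of
$c_jr_jf\lambda$ under $R$, so it is algebraic. The identity
\[
\sum_{j=0}^lc_jr_j(x)r_j(x')=\frac{R(x)-R(x')}{x-x'}
\]
shows that $f=\sum_jr_j\cdot(f_j\circ R)$. By Corollary~\ref{corinterval} we can write
$f_j=Q_j+h_j$, where $Q_j$ are real polynomials and $(\varepsilon\pm h_j)\lambda_0$ are
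realizable. In particular $|h_j|\le\varepsilon$. Then
\[
f=\frac14\sum_j\Big((1+r_j)^2(\varepsilon+h_j\circ R)
+(1-r_j)^2(\varepsilon-h_j\circ R)\Big)+S,
\]
where
\[
S=\sum_jr_j\cdot(Q_j\circ R)-\frac\varepsilon2\sum_j(1+r_j^2)\in\mathcal L.
\]
If $\varepsilon$ is small then $S>0$ on $K$. In view of Lemma~\ref{lempull} it remains to
realize $S\lambda$.

Take $0<\delta<\min_KS$. At the real points where $S\le0$ we have $|R|\ge2+c$ and
$|S|\le C|R|^M$, with some positive constants $c,C,M$. Therefore for large $n$ the function
\[
S-\delta\,(1-R^2/4)\,(R/2)^{2n}
\]
is nonnegative on the real line. So it equals $|Q|^2$ for some $Q\in\mathcal L$. Now
we apply Lemma~\ref{lempull} to $\lambda_0$ and to $(4-x^2)\lambda_0$.
\end{proof}

We can now put the local and the global constructions together.

\begin{theorem}\label{thmain}
For a real sequence $\{s_n\}_{n=0}^\infty$ with $s_0=1$ the following conditions are
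equivalent.

1. The sequence is positive definite and $\sum s_nz^n$ is algebraic.

2. There are $N\ge1$ and $a=a^*\in M_N(\R[F_2])$ such that
$s_n=\tau\big((a^n)_{11}\big)$ for all $n\ge0$.
\end{theorem}

\begin{proof}
An algebraic power series has a positive radius of convergence, so the first condition
means that $s_n$ are the moments of an algebraic probability measure $\mu$. By
Proposition~\ref{propreduce} we only have to show that $\mu$ is realizable.

After subtracting its finitely many atoms we may assume that $\mu$ is nonzero and has a
density $\rho$. Its support $K$ is then a finite union of disjoint intervals. There are
points $x_1,\ldots,x_m\in K$, including the endpoints of these intervals, such that
$\rho$ is analytic and positive on the rest of $K$. Put
\[
D(x):=\prod_{i=1}^m(x-x_i)^{2L}.
\]
We will denote measures and their densities by the same letters. Choose $L$ so large
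that at each $x_i$ the expansion of $\rho-D\lambda$ is a positive series in the sense of
Section~4 (after a reflection, if $x_i$ is a right endpoint).
Proposition~\ref{proplocal} gives realizable measures $\sigma_i$, with disjoint supports
contained in $K\cap[x_i-\frac12,x_i+\frac12]$ and with no atom at $x_i$, such that
\begin{equation}\label{match}
\rho-\sigma_i=D\lambda+O\big(|x-x_i|^{2L+2}\big)\qquad\text{near }x_i.
\end{equation}

The measure $\sigma_i$ may have other singular points, and it need not be dominated by
$\mu$. We correct this by two multiplications, which preserve both realizability and
(\ref{match}). First we multiply $\sigma_i$ by $\psi^2$, where $\psi$ is a real polynomial
with $\psi=1+O\big((x-x_i)^{2L+4}\big)$ and with double zeros at all the other singular
points of $\sigma_i$. Now $\sigma_i$ has no atoms, and its density is of class $C^1$ away
from $x_i$. By (\ref{match}) we have $\sigma_i<\rho$ in a punctured neighborhood of $x_i$
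in $K$. On the part of the support of $\sigma_i$ outside this neighborhood, $\sigma_i$ is
bounded and $\rho$ is bounded away from zero. So after the second multiplication, by
$\big(1-(x-x_i)^{2L+4}\big)^{2n}$ with $n$ large, we have $\sigma_i<\rho$ on the whole of
$K\setminus\{x_1,\ldots,x_m\}$.

Define a function $f$ on $K$ by
\[
\mu=\sigma_1+\ldots+\sigma_m+D\cdot f\lambda.
\]
The measure $f\lambda$ is algebraic, and $f$ is positive and of class $C^1$ away from the
points $x_i$. On either side of $x_i$ in $K$ it has a convergent Puiseux expansion, which
by (\ref{match}) is $1+O(|x-x_i|^2)$. Thus $f$ is strictly positive and Lipschitz, and
$f\lambda$ is realizable by Proposition~\ref{propstrict}. Since $D$ is the square of a
polynomial, Lemma~\ref{lemcone} shows that $\mu$ is realizable.
\end{proof}

\textbf{Remark.} The entry in (\ref{main}) cannot be replaced by the normalized trace of
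the matrix, because then all the atoms would have rational masses \cite{linnell}.
Nor can $F_2$ be replaced by $\Z$. In that case the eigenvalues and eigenvectors of
$a(e^{i\vartheta})$ can be chosen analytic in $\vartheta$, so at an endpoint of the support
the density has an exponent of the form $(2l+1)/(2m)-1$. But the density with moments
$\binom{3n}{n}$ behaves like $x^{-2/3}$ at $0$, see \cite{mp}.

\section{Random matrices and continued fractions}

In this part $\mu$ is an algebraic probability measure, $s_n$ are its moments and $a$ is a
matrix provided by Theorem~\ref{thmain}.

\begin{corollary}\label{correandom}
Let $A_n$ be the real symmetric $Nn\times Nn$ matrix obtained from $a$ by replacing the
generators of $F_2$ with two independent, uniformly distributed $n\times n$ permutation
matrices. Then the spectral measure of $A_n$ at the first basis vector converges to $\mu$
weakly, in probability.
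\end{corollary}

\begin{proof}
Reveal the values of the two permutations one at a time, along a fixed nontrivial reduced
word applied to the point $1$. With probability $1-O(1/n)$ no point is visited twice, and
then the word does not fix $1$. Hence, for each $k$, the equality $(A_n^k)_{11}=s_k$ holds
with probability tending to one.
\end{proof}

\begin{corollary}\label{cordyson}
There are a real symmetric matrix $A$ and real matrices $C_1,\ldots,C_m$ such that
$G_\mu(z)=M(z)_{11}$, where $M$ is the solution of
\begin{equation}\label{dyson}
M(z)=\Big(z-A-\sum_{i=1}^mC_iM(z)C_i^*\Big)^{-1}
\end{equation}
which is analytic and vanishes at infinity.
\end{corollary}

\begin{proof}
Let $r\ge1$ bound the lengths of the words occurring in $a$. Divide $F_2$ into the layers
$\{g:kr\le|g|<(k+1)r\}$. The layer $k=0$ is one block, and for $k\ge1$ we divide the $k$th
layer into blocks according to the suffix of length $(k-1)r$. The blocks form a rooted
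tree. Multiplication by $a$ from the left preserves the last $|g|-r$ letters of $g$, so it
connects a block only with itself, its parent and its children.

Call a block together with all its descendants a \textit{cone}. Two cones whose suffixes
begin with the same letter differ by a right translation, which commutes with $a$. So there
are finitely many types of cones. For each type, compress $a$ to the cone and compress the
resolvent of this operator to the top block. By the Schur complement formula, the direct
sum of the resulting matrices satisfies an equation of the form~(\ref{dyson}).
\end{proof}

Equation (\ref{dyson}) defines the Cauchy transform of a matrix-valued semicircular element
with mean $A$ and covariance $M\mapsto\sum C_iMC_i^*$, see \cite{hrs}. Iterating it, we
expand $G_\mu$ into a periodic branched continued fraction with matrix coefficients.

\textbf{Example.} Let $p,r$ be rational. Combining Theorem~\ref{thmain} with the
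classification in \cite{mp}, we see that the binomial sequence in (\ref{binom}) is of the
form (\ref{main}) exactly in the two regions $p\ge1$, $-1\le r\le p-1$ and $p\le0$,
$p-1\le r\le0$. Likewise, both corollaries apply to all Raney distributions with rational
parameters. One of them, with $p=3/2$, $r=1$, is the free multiplicative square root of the
Marchenko--Pastur law, for which the lack of a random matrix ensemble was pointed out in
\cite{mnpz}. Corollary~\ref{correandom} produces it as the spectral measure at a vector. We
make no claim about the empirical distribution of eigenvalues.

\end{document}
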